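\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\su}{\mathfrak{su}_2}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Density of closed finite gap curves]{A short proof of the density of closed finite gap curves in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification.} 53A04, 37K15. December 2026.}

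\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Klein and Kilian: every closed $W^{2,2}$-curve in a space form of dimension two or three is a $W^{2,2}$-limit of closed finite gap curves of the same length and, in dimension three, of the same total torsion. A single application of Schauder's fixed point theorem closes both the curve and all but finitely many gaps.
\end{abstract}
\maketitle

\section*{Introduction}

Through Hasimoto's complex curvature \cite{hasimoto}, the flows of the self-focusing non-linear Schr\"odinger (NLS) hierarchy act on curves in $\R^3$, $\bbS^3$ and $\bbH^3$. The finite gap curves are those for which only finitely many of these flows are independent. Grinevich \cite{grinevich} showed that smooth closed curves in $\R^3$ can be approximated by closed finite gap curves. Klein and Kilian treated $W^{2,2}$-curves in $\R^3$ and $\bbS^3$ in \cite{kk1}, and in $\bbH^3$, $\R^2$, $\bbS^2$ and $\bbH^2$ in \cite{kk2}. The purpose of this paper is to give a simpler proof of their combined result.

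\medskip
\textbf{Theorem.} In each space form of dimension two or three, the closed finite gap curves of length $T$ are $W^{2,2}$-dense among the closed $W^{2,2}$-curves of length $T$. In dimension three the approximation can be made without changing the total torsion.
\medskip

A closed curve is described by a periodic potential, which has to be perturbed so that two requirements hold together: almost all spectral gaps collapse, and the curve remains closed. The first requirement alone was dealt with by Tkachenko \cite{tkachenko}. Mityagin had the idea of meeting it by solving for the high Fourier modes of the potential, using the contraction principle. Gr\'ebert and Kappeler \cite{grebert-kappeler} and P\"oschel \cite{poeschel} used the inverse function theorem instead; see \cite{djakov-mityagin} for this history. Klein and Kilian construct local coordinates from perturbed Fourier coefficients, and reserve finitely many trigonometric polynomials to restore the closing condition. In $\bbH^3$ they first control only the trace of the monodromy, by means of Mittag-Leffler distributions on a spectral curve of infinite genus. They then use simple factor dressing to remove a possible Jordan block.

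We keep their division of labour between high and low modes, and change two things. First, we regard the closing condition as one equation in the isometry group. A Lagrange multiplier for this equation turns out to be a polynomial Killing field. So either the equation is regular, or the curve is of finite gap already. This argument is the same for all ambient curvatures, and needs neither spectral curves nor dressing. Second, we construct no coordinates. We treat the positions of the collapsed gaps as additional unknowns, and solve all equations at once on a Hilbert cube. This requires one elementary estimate of the monodromy on the real axis, and no estimate of its derivatives. Apart from basic analysis we use only Schauder's theorem \cite{schauder}: \emph{a continuous map of a non-empty compact convex subset of a Banach space into itself has a fixed point.} None of the density results mentioned above is used.

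The paper is arranged as follows. Section~\ref{Se:frames} describes curves by their frames and potentials. Section~\ref{Se:asymp} contains the estimate of the monodromy. In section~\ref{Se:killing} we prove two criteria for a potential to be of finite gap. The fixed point argument in section~\ref{Se:3d} proves the theorem in three dimensions, and in section~\ref{Se:2d} we restrict it to real potentials to obtain the two-dimensional case.

\section{Frames of closed curves}
\label{Se:frames}

Let $\bbE^3$ be the simply connected space form of curvature $c\in\R$, realised in $\R^4$ as a sphere, an affine hyperplane or a hyperboloid. As in \cite{kk1,kk2}, curves are parametrised by arc length. Since $c$ is arbitrary, we may rescale and assume $T=2\pi$. From now on \emph{periodic} means $2\pi$-periodic, and $L^2$ and $W^{1,2}$ denote the spaces of periodic complex-valued functions, regarded as real Hilbert spaces. A prime denotes $\mathrm{d}/\mathrm{d}t$.

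Let $G\subset\mathrm{GL}_4(\R)$ be the group of orientation preserving isometries of $\bbE^3$, which is connected, and fix $o\in\bbE^3$. The Lie algebra $\mathfrak{g}$ of $G$ is spanned by the infinitesimal rotations $R_x$ and translations $P_x$ with $x\in T_o\bbE^3$, and
\begin{equation}\label{eq:brackets}
[R_x,R_y]=R_{x\times y}\,,\qquad [R_x,P_y]=P_{x\times y}\,,\qquad [P_x,P_y]=c\,R_{x\times y}\,.
\end{equation}
We identify $T_o\bbE^3$ with $\su_2$ in such a way that
\[
e_1=\frac12\begin{pmatrix} i&0\\0&-i\end{pmatrix},\qquad
e_2=\frac12\begin{pmatrix} 0&-i\\-i&0\end{pmatrix},\qquad
e_3=\frac12\begin{pmatrix} 0&1\\-1&0\end{pmatrix}
\]
is an oriented orthonormal basis. The cross product then becomes the commutator. For $q\in L^2$ put
\[
\beta(q)=(\RE q)\,e_3-(\IM q)\,e_2\,,\qquad
\alpha^q=\lambda e_1+\beta(q)=\frac12\begin{pmatrix} i\lambda&q\\-\bar q&-i\lambda\end{pmatrix}.
\]

Let $\gamma$ be a closed $W^{2,2}$-curve. A parallel oriented orthonormal frame of its normal bundle \cite{bishop} turns the curvature vector into a complex-valued function $\psi$, the \emph{complex curvature}. If $\gamma$ has curvature $\kappa>0$ and torsion $\tau$, then $\psi=\kappa\exp(i\int_0^t\tau)$ up to a constant phase. Choose $\theta\in\R$ so that the parallel frame becomes periodic when it is rotated through the angle $\theta t$. As in \cite{kk1,kk2}, we call $2\pi\theta$ the \emph{total torsion} of $\gamma$, and $q=e^{-i\theta t}\psi\in L^2$ its \emph{potential}. The number $\theta$ is determined modulo $\Z$. Any choice will do, and it stays fixed throughout.

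Let $\Phi(t)\in G$ map $o$ to $\gamma(t)$, $e_1$ to $\gamma'(t)$, and $(e_2,e_3)$ to the rotated normal frame. After moving $\gamma$ by an isometry we have $\Phi(0)=\one$, and the frame equations read
\[
\Phi^{-1}\Phi'=P_{e_1}+\theta R_{e_1}+R_{\beta(q)}\,.
\]
By \eqref{eq:brackets}, the assignment $R_x\mapsto x$, $P_x\mapsto(\lambda-\theta)x$ is an isomorphism of Lie algebras
\[
\mathfrak{g}\;\cong\;\su[\lambda]\,/\,w\,\su[\lambda]\,,\qquad\text{where } w=(\lambda-\theta)^2-c\,.
\]
This is the infinitesimal form of the Sym--Bobenko formulas, the roots of $w$ being the Sym points. With this identification the frame equations become
\begin{equation}\label{eq:Phi}
\Phi^{-1}\Phi'=\alpha^q \bmod w\,,\qquad \Phi(0)=\one\,.
\end{equation}

Conversely, for any $q\in L^2$ the solution $\Phi^q$ of \eqref{eq:Phi} defines a unit speed curve $\gamma^q=\Phi^q o$ with velocity $\Phi^q e_1$ and complex curvature $e^{i\theta t}q$. Define the \emph{end point map}
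\[
E:L^2\to G\,,\qquad E(q)=\Phi^q(2\pi)\,.
\]
The \emph{closing condition} is $E(q)=\one$. It says that $\Phi^q$ is periodic, that is, that $\gamma^q$ is closed of length $2\pi$ and has total torsion $2\pi\theta$.

Since \eqref{eq:Phi} is a linear differential equation, $\Phi^q\in W^{1,2}([0,2\pi],\R^{4\times4})$ depends smoothly on $q\in L^2$. Hence $\gamma^q$ depends continuously on $q$ in the $W^{2,2}$-norm, and $E$ is smooth. Variation of constants gives
\begin{equation}\label{eq:dE}
\mathrm{d}E_q(h)\,E(q)^{-1}=\int_0^{2\pi}\Ad(\Phi^q)\,\beta(h)\dd t\,.
\end{equation}

\section{Asymptotics of the monodromy}
\label{Se:asymp}

The \emph{extended frame} of $q\in L^2$ is the solution $F(t,\lambda)\in\mathrm{SL}_2(\C)$ of $F'=F\alpha^q$ with $F(0,\lambda)=\one$, and the \emph{monodromy} is $M(\lambda)=M^q(\lambda)=F(2\pi,\lambda)$. Both are entire in $\lambda$, continuous in $(q,\lambda)$, and lie in $\mathrm{SU}_2$ for real $\lambda$. We have $F(t+2\pi,\lambda)=M(\lambda)F(t,\lambda)$. We write
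\[
\widehat q(k)=\frac1{2\pi}\int_0^{2\pi}q(t)\,e^{ikt}\dd t\,,\qquad\text{so that}\quad q=\sum_{k\in\Z}\widehat q(k)\,e^{-ikt}\,.
\]

\begin{lemma}\label{L:asymp}
For every $\rho>0$ there is a constant $C\geq2$ with the following property. If $\|q\|_{W^{1,2}}\leq\rho$, $k\in\Z\setminus\{0\}$ and $s\in[-1,1]$, then the first row $(a,b)$ of $(-1)^kM^q(k+s)$ satisfies
\[
|a-1-i\pi s|\leq C\,(|k|^{-1}+s^2)\,,\qquad |b-\pi\,\widehat q(k)|\leq C\,(k^{-2}+s^2)\,.
\]
\end{lemma}

\begin{proof}
Let $(a(t),b(t))$ be the first row of the unitary matrix $F(t,k+s)\exp(-kte_1)$. We have to estimate it at $t=2\pi$. With $u=\frac12qe^{ikt}$ we have $|a|,|b|\leq1$ and
\[
a'=\tfrac{is}{2}\,a-\bar u\,b\,,\qquad b'=u\,a-\tfrac{is}{2}\,b\,,\qquad a(0)=1\,,\quad b(0)=0\,.
\]
The following bounds are uniform on $[0,2\pi]$, with constants that depend only on $\rho$. We have $u=O(1)$, and $U(t):=\int_0^tu=O(|k|^{-1})$ by an integration by parts. Another integration by parts gives
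\begin{equation}\label{eq:parts}
b-U=U\,(a-1)-\int_0^t\bigl(U a'+\tfrac{is}{2}\,b\bigr)\,.
\end{equation}
Put $\delta=|k|^{-1}+|s|$. Since $a$, $a'$ and $b$ are $O(1)$, equation \eqref{eq:parts} shows that $b=O(\delta)$. Hence $a'=O(\delta)$ and $a-1=O(\delta)$. Inserting these three bounds into \eqref{eq:parts} yields $b-U=O(\delta^2)$. As $U(2\pi)=\pi\widehat q(k)$, this is the second estimate. The first follows by integrating
\[
a'-\tfrac{is}{2}=\tfrac{is}{2}\,(a-1)-\bar u\,(b-U)-\bar u\,U=O(\delta^2+|k|^{-1})\,.\qedhere
\]
\end{proof}

In particular $(-1)^kM(k)\to\one$ as $k\to\infty$, so the monodromy of $q\in W^{1,2}$ is not constant. Because $\det M=1$, its trace-free part does not vanish identically.

\section{Polynomial Killing fields}
\label{Se:killing}

A \emph{polynomial Killing field} of $q\in L^2$ is a non-zero polynomial $\xi=\sum_{j=0}^d\xi_j(t)\lambda^j$, with periodic absolutely continuous coefficients $\xi_j:\R\to\su$, which solves the Lax equation
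\begin{equation}\label{eq:lax}
\xi'=[\xi,\alpha^q]\,.
\end{equation}
We say that $q$, and the curve $\gamma^q$, are of \emph{finite gap} if such a $\xi$ exists. This formulation is standard, see \cite{bfpp} and, for curves, \cite{ckpp}. The following remark recalls why it implies the two descriptions of finite gap potentials in \cite[Introduction and Section~2]{kk2}.

\begin{remark}\label{R:finitegap}
(i) Let $\xi$ have degree $d$. The coefficients of $\lambda^{d+1}$ and $\lambda^d$ in \eqref{eq:lax} show that $\xi_d$ is a constant multiple of $e_1$, say $\xi_d=e_1$, and that $\beta(q)$ is then the off-diagonal part of $\xi_{d-1}$ (where $\xi_{-1}=0$). Thus \eqref{eq:lax} is an autonomous polynomial differential equation, and $q$ is real analytic.

(ii) \emph{The potential $q$ is stationary under all but finitely many NLS flows.} The determinant of $\xi$ does not depend on $t$. Expand $2\sqrt{\det\xi}=\lambda^d(1+\omega_1\lambda^{-1}+\cdots)$ with $\omega_j\in\R$. Then $\zeta=\xi/(2\sqrt{\det\xi})=e_1+O(\lambda^{-1})$ is the normalised formal solution of \eqref{eq:lax} which generates the hierarchy: the $m$-th flow is $\partial_m\alpha^q=Z_m'+[\alpha^q,Z_m]$, where $Z_m$ is the polynomial part of $\lambda^m\zeta$. For $m\geq d$, the polynomial $Z_m+\omega_1Z_{m-1}+\dots+\omega_mZ_0=\lambda^{m-d}\xi$ solves \eqref{eq:lax}. So with the $\omega_j$ as the integration constants of the hierarchy, every flow of order $m\geq d$ is stationary at $q$.

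(iii) \emph{The eigenline curve of $M$ has finite arithmetic genus.} Since $\xi(t)=F^{-1}\xi(0)F$ is periodic, $M$ commutes with $\xi(0)$. Divide $\xi(0)$ by the greatest common divisor of its entries to obtain a nowhere vanishing trace-free polynomial $X(\lambda)$. Then $M=\frac12(\tr M)\one+gX$ with an entire function $g\not\equiv0$. Hence the eigenline curve of $M$ is that of $X$, which is the algebraic curve $\nu^2+\det X(\lambda)=0$.
\end{remark}

Our first criterion rests on a classical argument with Liouville's theorem, of the kind that Hochstadt \cite{hochstadt} used for Hill's equation.

\begin{lemma}\label{L:gaps}
Let $q\in W^{1,2}$ and $N\in\mathbb{N}$. Suppose that $M(k+s_k)=\pm\one$ for all integers $|k|>N$, where $(s_k)$ is a real square-summable sequence with $|s_k|\leq\frac14$. Then $q$ is of finite gap.
\end{lemma}

\begin{proof}
The matrix $M_t=F(t)^{-1}MF(t)=F(t)^{-1}F(t+2\pi)$ is periodic in $t$ and solves \eqref{eq:lax}. The Hermitian part of $\alpha^q$ has operator norm $\frac12|\IM\lambda|$, so $\|M_t(\lambda)\|\leq e^{\pi|\IM\lambda|}$ by Gronwall's inequality. Put
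\[
f(\lambda)=\frac{\sin\pi\lambda}{\prod_{|k|\leq N}(\lambda-k)}\;\prod_{|k|>N}\Bigl(1-\frac{s_k}{\lambda-k}\Bigr)\,.
\]
The product converges by the Cauchy--Schwarz inequality. The function $f$ is entire and real on $\R$, and its zeros are simple and lie exactly at the points $k+s_k$. Therefore
\[
\xi=\frac{M_t-\frac12(\tr M)\one}{f}
\]
is entire in $\lambda$. It is a periodic solution of \eqref{eq:lax}, lies in $\su$ for real $\lambda$, and is non-zero by the observation after Lemma~\ref{L:asymp}.

It remains to show that $\xi$ is a polynomial. On the circles $|\lambda|=n+\frac12$ with $n\in\mathbb{N}$ we have $|\lambda-k|\geq\bigl|n+\frac12-|k|\bigr|\geq\frac12$. So each number $|s_k/(\lambda-k)|$ is at most $\frac12$, and by Cauchy--Schwarz their sum is bounded independently of $n$. Since $|1-z|\geq e^{-2|z|}$ for $|z|\leq\frac12$, the infinite product is bounded away from zero on these circles. So is $e^{-\pi|\IM\lambda|}\sin\pi\lambda$. Hence $\xi=O(|\lambda|^{2N+1})$ there, and by Cauchy's estimates $\xi$ is a polynomial of degree at most $2N+1$.
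\end{proof}

The second criterion takes care of the closing condition. Its proof starts from the usual description of the critical points of an end point map by Lagrange multipliers, compare \cite{agrachev-sachkov}.

\begin{lemma}\label{L:closing}
Let $q\in L^2$ satisfy $E(q)=\one$. If $\mathrm{d}E_q:L^2\to\mathfrak{g}$ is not surjective, then $q$ is of finite gap.
\end{lemma}

\begin{proof}
Represent the elements of $\mathfrak{g}$ by polynomials $X=X_0+(\lambda-\theta)X_1$ with $X_0,X_1\in\su$. The bilinear form
\begin{equation}\label{eq:form}
\langle X,Y\rangle=\tr(X_0Y_1+X_1Y_0)
\end{equation}
is non-degenerate. It is $\Ad$-invariant, because it is the coefficient of $\lambda$ in the remainder of $\tr(XY)$ modulo $w$.

Choose $X\neq0$ orthogonal to the image of $\mathrm{d}E_q$, and put $\xi=\Ad(\Phi^q)^{-1}X=\xi_0+(\lambda-\theta)\xi_1$. Then $\xi$ is non-zero and periodic, and by \eqref{eq:Phi} the polynomial $\xi'-[\xi,\alpha^q]$ is divisible by $w$. By \eqref{eq:dE},
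\begin{equation}\label{eq:multiplier}
0=\langle X,\mathrm{d}E_q(h)\rangle=\int_0^{2\pi}\tr\bigl(\xi_1\,\beta(h)\bigr)\dd t
\end{equation}
for all $h\in L^2$, so $\xi_1$ is diagonal. Hence the coefficient $-[\xi_1,e_1]$ of $\lambda^2$ in $\xi'-[\xi,\alpha^q]$ vanishes. A polynomial of degree at most one that is divisible by $w$ is zero, so $\xi$ is a polynomial Killing field.
\end{proof}

\section{Closed finite gap curves in three dimensions}
\label{Se:3d}

\begin{proposition}\label{P:3d}
Let $q\in L^2$ satisfy $E(q)=\one$. Then there are finite gap potentials $q_j$ with $E(q_j)=\one$ which converge to $q$ in $L^2$, and uniformly if $q$ is continuous.
\end{proposition}

\begin{proof}
We may assume that $q$ is not of finite gap. Let $\epsilon>0$. We show that for every trigonometric polynomial $p$ sufficiently close to $q$ in $L^2$ there is a finite gap potential $\widetilde q$ with
\[
E(\widetilde q)=\one\qquad\text{and}\qquad\|\widetilde q-p\|_{W^{1,2}}\leq2\epsilon\,.
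\]
The proposition follows by taking Fej\'er means of $q$ for $p$ and letting $\epsilon\to0$.

\emph{Low modes.} By Lemma~\ref{L:closing}, $\mathrm{d}E_q$ is surjective. Since trigonometric polynomials are dense in $L^2$, there is a real vector space $V$ of them which $\mathrm{d}E_q$ maps isomorphically onto $\mathfrak{g}$. We equip $V$ with the $W^{1,2}$-norm. By the inverse function theorem in finite dimensions, the map $V\to G$, $v\mapsto E(q+v)$ has a local inverse $\chi$, defined on an open neighbourhood of $\one$, with $\chi(\one)=0$. Choose a closed ball $B\subset V$ about $0$, of positive radius at most $\epsilon$, on which $v-\chi(E(q+v))=0$. As $B$ is compact, there is $\eta\in(0,\epsilon]$ such that
\begin{equation}\label{eq:ball}
v-\chi\bigl(E(q+h+v)\bigr)\ \text{ is defined and lies in $B$ whenever $v\in B$, $\|h\|_{L^2}\leq2\eta$.}
\end{equation}
Let $p$ be any trigonometric polynomial with $\|p-q\|_{L^2}\leq\eta$.

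\emph{High modes.} Let $C$ be the constant of Lemma~\ref{L:asymp} for $\rho=\|p\|_{W^{1,2}}+2\epsilon$. Let $N\geq4C^2$ be an integer that exceeds the degrees of $p$ and of all elements of $V$. The Hilbert cube
\[
K=\Bigl\{\,(s,z)=(s_k,z_k)_{|k|>N}\ \Bigm|\ s_k\in\R,\ \ z_k\in\C,\ \ |s_k|\leq\frac{2C}{|k|},\ \ |z_k|\leq\frac{5C^3}{k^2}\,\Bigr\}
\]
is a compact convex subset of $\ell^2\times\ell^2$, in which convergence is coordinatewise. Put $r_z=\sum_{|k|>N}z_ke^{-ikt}$. On $K$ we have $\|r_z\|_{W^{1,2}}=O(C^3N^{-1/2})$. As $C$ does not depend on $N$, we can fix $N$ so large that $\|r_z\|_{W^{1,2}}\leq\eta$ on $K$.

\emph{The fixed point.} For $(v,s,z)\in B\times K$ put $\widetilde q=p+v+r_z$, and let $(a_k,b_k)$ be the first row of $(-1)^kM^{\widetilde q}(k+s_k)$. Define
\[
\Psi(v,s,z)=\Bigl(\,v-\chi(E(\widetilde q))\,,\ \bigl(s_k-\tfrac1\pi\IM a_k\bigr)_{|k|>N}\,,\ \bigl(z_k-\tfrac1\pi b_k\bigr)_{|k|>N}\Bigr)\,.
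\]
The first component lies in $B$, by \eqref{eq:ball} with $h=p-q+r_z$. We have $\|\widetilde q-p\|_{W^{1,2}}\leq2\epsilon$, and $|s_k|\leq\frac1{2C}\leq\frac14$, and the $k$-th Fourier coefficient of $\widetilde q$ is $z_k$ for $|k|>N$. So Lemma~\ref{L:asymp} gives
\[
\bigl|s_k-\tfrac1\pi\IM a_k\bigr|\leq C\Bigl(\frac1{|k|}+\frac{4C^2}{k^2}\Bigr)\leq\frac{2C}{|k|}\,,\qquad
\bigl|z_k-\tfrac1\pi b_k\bigr|\leq C\,\frac{1+4C^2}{k^2}\leq\frac{5C^3}{k^2}\,.
\]
Thus $\Psi$ maps $B\times K$ into itself. It is continuous because each of its coordinates is. By Schauder's theorem it has a fixed point.

At the fixed point we have $\chi(E(\widetilde q))=0$, that is, $E(\widetilde q)=\one$. Moreover $\IM a_k=b_k=0$ for all $|k|>N$. Since $M^{\widetilde q}(k+s_k)\in\mathrm{SU}_2$, this means $M^{\widetilde q}(k+s_k)=\pm\one$. By Lemma~\ref{L:gaps}, $\widetilde q$ is of finite gap.
\end{proof}

\begin{theorem}\label{T:3d}
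Every closed $W^{2,2}$-curve $\gamma$ in $\R^3$, $\bbS^3$ or $\bbH^3$ is the $W^{2,2}$-limit of closed finite gap curves with the same length and the same total torsion as $\gamma$.
\end{theorem}

\begin{proof}
After rescaling and applying an isometry we have $\gamma=\gamma^q$ with $E(q)=\one$. Take $q_j$ from Proposition~\ref{P:3d}. By section~\ref{Se:frames}, the finite gap curves $\gamma^{q_j}$ are closed, have length $2\pi$ and total torsion $2\pi\theta$, and converge to $\gamma$ in $W^{2,2}$.
\end{proof}

\begin{remark}
If $\gamma$ is of class $W^{3,2}$ with $\kappa>0$, then $\int_0^{2\pi}\tau$ is a well-defined real number, and it is preserved exactly, not only modulo $2\pi$. Indeed, for $\theta=\frac1{2\pi}\int_0^{2\pi}\tau$ the potential $q$ is continuous, has no zeros, and has winding number zero. By uniform convergence the same holds for $q_j$ when $j$ is large. So the torsion $\theta+(\arg q_j)'$ of $\gamma^{q_j}$ has integral $2\pi\theta$.
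\end{remark}

\section{Closed finite gap curves in two dimensions}
\label{Se:2d}

We regard $\bbE^2$ as the totally geodesic surface in $\bbE^3$ through $o$ that is tangent to $e_1$ and $e_2$. Along a closed curve in $\bbE^2$, the unit normal within $\bbE^2$ and the unit normal of $\bbE^2$ form a periodic parallel frame. So we take $\theta=0$, and the potential is the signed curvature, which lies in the subspace $L^2_\R\subset L^2$ of real-valued functions. The orientation preserving isometries of $\bbE^2$ form a connected closed subgroup $H\subset G$ with Lie algebra
\[
\mathfrak{h}=\operatorname{span}(\lambda e_1,\lambda e_2,e_3)\,.
\]
For any $q\in L^2_\R$ we have $\alpha^q=\lambda e_1+qe_3\in\mathfrak{h}$. Hence $\gamma^q$ lies in $\bbE^2$, and $E$ restricts to a smooth map $L^2_\R\to H$.

\begin{lemma}\label{L:closing-2d}
Let $q\in L^2_\R$ satisfy $E(q)=\one$. If $\mathrm{d}E_q:L^2_\R\to\mathfrak{h}$ is not surjective, then $q$ is of finite gap.
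\end{lemma}

\begin{proof}
The form \eqref{eq:form} pairs $\mathfrak{h}$ non-degenerately with $\mathfrak{m}=\operatorname{span}(e_1,e_2,\lambda e_3)$, and $[\mathfrak{h},\mathfrak{m}]\subset\mathfrak{m}$. In the proof of Lemma~\ref{L:closing} we can therefore choose $X\in\mathfrak{m}$, and then $\xi$ takes values in $\mathfrak{m}$. So $\xi_1$ is a multiple of $e_3$, and \eqref{eq:multiplier} for all $h\in L^2_\R$ forces $\xi_1=0$. As before, it follows that $\xi$ is a polynomial Killing field.
\end{proof}

To keep the potentials real we use the same symmetry as Klein and Kilian \cite[Section~6]{kk2}.

\begin{proposition}\label{P:2d}
Every $q\in L^2_\R$ with $E(q)=\one$ is the $L^2$-limit of finite gap potentials $q_j\in L^2_\R$ with $E(q_j)=\one$.
\end{proposition}

\begin{proof}
Follow the proof of Proposition~\ref{P:3d} with $L^2_\R$, $H$ and Lemma~\ref{L:closing-2d} in place of $L^2$, $G$ and Lemma~\ref{L:closing}. Then $p$ and the elements of $V$ are real-valued. Replace $K$ by its non-empty compact convex subset on which
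\[
s_{-k}=-s_k\qquad\text{and}\qquad z_{-k}=\overline{z_k}\,.
\]
There $\widetilde q$ is real-valued. For real $\lambda$ we thus have $\alpha^{\widetilde q}(-\lambda)=\overline{\alpha^{\widetilde q}(\lambda)}$, and hence $M^{\widetilde q}(-\lambda)=\overline{M^{\widetilde q}(\lambda)}$. It follows that $a_{-k}=\overline{a_k}$ and $b_{-k}=\overline{b_k}$. So $\Psi$ preserves the two symmetries, and Schauder's theorem yields a fixed point for which $\widetilde q$ is real-valued.
\end{proof}

\begin{theorem}\label{T:2d}
Every closed $W^{2,2}$-curve $\gamma$ in $\R^2$, $\bbS^2$ or $\bbH^2$ is the $W^{2,2}$-limit of closed finite gap curves of the same length in that space form.
\end{theorem}

\begin{proof}
After rescaling and applying an isometry we have $\gamma=\gamma^q$ with $q\in L^2_\R$ and $E(q)=\one$. With $q_j$ from Proposition~\ref{P:2d}, the closed finite gap curves $\gamma^{q_j}$ lie in $\bbE^2$, have length $2\pi$, and converge to $\gamma$ in $W^{2,2}$.
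\end{proof}

\end{document}
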